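\documentclass[a4paper,12pt]{article}
\usepackage[left=20mm,right=20mm,top=20mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Weak interaction corrections to semi-exclusive muon pair production at the LHC beyond the fusion approximation and the parton model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cross section of the reaction $pp\to p\mu^+\mu^-X$ at large transverse momentum of the pair is obtained in closed form with all tree-level photon and $Z$ boson diagrams. We also prove that, to all orders in the strong interaction, the muon angular distribution multiplied by $\sin^2\theta$ is a polynomial of degree at most four. This yields angular moments which are given exactly by the deep inelastic structure functions of the proton, for any muon acceptance. Emission of the pair by quarks, including the $Z$ resonance, and its interference with the boson fusion drop out of these moments.
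\end{abstract}

\section{Introduction}

Lepton pairs accompanied by a forward proton have been observed at the LHC by CMS--TOTEM \cite{cms} and ATLAS \cite{atlas}. The surviving proton radiates an almost real photon. If the other proton disintegrates, the momentum transferred to it can reach the electroweak scale. Godunov et al.\ \cite{source} derived an analytical formula for the resulting weak correction. They showed that $\gamma Z$ fusion multiplies the $\gamma\gamma$ fusion cross section on a quark by a factor $\varkappa(Q^2)$, and found an effect of about 20\% for heavy pairs with large transverse momentum.

That formula rests on three approximations. The quark is assumed to lose a small fraction $y$ of its momentum. The Compton diagrams, in which the quark absorbs the photon and emits the pair through $\gamma^*$ or $Z$, are omitted. The disintegrating proton is described by the parton model.

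More complete predictions are numerical. The square of the fusion amplitude can be expressed through the proton structure functions \cite{drell-walecka,budnev}. Harland-Lang \cite{hl} implemented this with $Z$ exchange in a Monte Carlo generator. He added the Compton term at leading order in QCD and left out the interference, which he found to be small and dependent on the prescription used to include it. Complete sets of tree diagrams were treated numerically in \cite{bhl} and in calculations of photon-induced corrections to the Drell--Yan process \cite{arbuzov,dh,powheg}. In these works the Compton term and the interference are not available beyond the leading order in QCD. In pure QED the interference is known to cancel in charge-symmetric observables \cite{psaker} and to produce a charge asymmetry, see \cite{klest}.

Here we first remove the first two approximations while keeping the result in closed form. The formula includes the dependence on the muon polar angle and on the azimuth of the surviving proton. With $Z$ exchange the interference does not cancel, and we bound it independently of the couplings and of the parton distributions.

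We then remove the third approximation for a class of observables. We construct moments of the muon angular distribution for which the \emph{sum of all diagrams} is given, to all orders in QCD, by the structure functions $F_2$, $F_L$ and $F_3$. Equations \eqref{moments} and \eqref{general} are the main result; to our knowledge they are new. Three known ideas are used. A pair emitted by one vector boson populates only spherical harmonics of rank $l\le2$ \cite{cs,lt}. Higher harmonics therefore probe other mechanisms, as was exploited for dimension-8 operators in \cite{alioli}. Angular weights which cancel the lepton propagators were used for exclusive photoproduction in \cite{bdp}, where they serve to extract the interference.

The amplitudes are derived in Section~\ref{s:amp} and the parton model cross section in Section~\ref{s:parton}. Section~\ref{s:qcd} contains the all-order result. Numerical examples are given in Section~\ref{s:num}, and Section~\ref{s:concl} is a summary.

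\section{Muon pair production in $\gamma q$ collisions}
\label{s:amp}

Let $q_1$ be the momentum of the photon radiated by the surviving proton, $\omega$ its energy and $E$ the beam energy. The transverse momentum $p_T$ and the mass $W$ of the pair are assumed to be much larger than 1~GeV. We therefore neglect the photon virtuality and the proton and quark masses in the $\gamma p$ collision. Then
\begin{equation}
\label{epa}
\dd\sigma_{pp\to p\mu^+\mu^-X}=2\int\dd\omega\,n_p(\omega)\,\dd\sigma_{\gamma p},
\end{equation}
where $n_p$ is the equivalent photon spectrum \cite{budnev,source} and the factor 2 counts the two protons. For $\omega\ll E$ the photon is linearly polarized along the transverse momentum of the surviving proton \cite{budnev,chang}. We work at the lowest order in the electroweak couplings and, as in \cite{source}, neglect rescattering of the two protons. The muon mass $m$ is set to zero unless stated otherwise.

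Denote the momenta of $\mu^-$, $\mu^+$ and the disintegrating proton by $k_1$, $k_2$ and $p_2$. Put $q_2=k_1+k_2-q_1$ and
\begin{equation}
Q^2=-q_2^2,\quad N=W^2+Q^2=2q_1q_2,\quad \xi=\frac{Q^2}{N},\quad
x=-\frac{Q^2}{2p_2q_2},\quad y=\frac{N}{4x\omega E}.
\end{equation}
A bar over a variable means its complement to one, $\bar y=1-y$. We also use
\begin{equation}
Y_\pm=1\pm\bar y^2,\qquad \Pi=\xi^2+\bar\xi^2,\qquad \Delta=\bar\xi-\xi .
\end{equation}
The vectors $p=xp_2$, $p'=p-q_2$ and $\nu=q_2+\xi q_1$ are lightlike. In the parton model $p$ and $p'$ are the momenta of the initial and final quark.

In the rest frame of the pair we direct the polar axis along $\mathbf q_2$ and count the azimuth from $\mathbf p_2$. Let $\mathbf n=(\theta,\phi)$ be the direction of $\mu^-$, and put $\tau=\cos\theta$, $z=(1+\tau)/2$. A lightlike vector $l=\alpha_l\nu+\beta_lq_1+l_\perp$ with azimuth $\varphi$ has $\mathbf l_\perp^2=N\alpha_l\beta_l$, and its Weyl spinor is $N^{1/4}(\sqrt{\alpha_l},\sqrt{\beta_l}\,e^{i\varphi})$. Omitting the factor $N^{1/4}$, we have
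\begin{equation}
\label{spinors}
\begin{aligned}
|\nu\rangle&=(1,0), & |p\rangle&=y^{-1/2}\bigl(1,\sqrt{\xi\bar y}\bigr), &
|k_1\rangle&=\bigl(\sqrt z,\sqrt{\bar z\bar\xi}\,e^{i\phi}\bigr),\\
|q_1\rangle&=(0,1), & |p'\rangle&=y^{-1/2}\bigl(\sqrt{\bar y},\sqrt{\xi}\bigr), &
|k_2\rangle&=\bigl(\sqrt{\bar z},-\sqrt{z\bar\xi}\,e^{i\phi}\bigr).
\end{aligned}
\end{equation}
We follow the standard conventions \cite{dixon}. The bracket $\ang{ij}$ is the determinant of two spinors, $[ij]=-\ang{ij}^*$ for positive energies, $\ang{ij}[ji]=2l_il_j$, and $\langle1|\gamma^\alpha|2]\langle3|\gamma_\alpha|4]=2\ang{13}[42]$. For incoming particles we take $|{-l}\rangle=|l\rangle$ and $|{-l}]=-|l]$.

The transverse momenta relative to the beams are
\begin{equation}
\label{pt}
p_T^2=\bar yQ^2,\qquad
k_{1T}=\bigl|zp_T-\sqrt{z\bar z}\,We^{i\phi}\bigr|,\qquad
k_{2T}=\bigl|\bar zp_T+\sqrt{z\bar z}\,We^{i\phi}\bigr| .
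\end{equation}
In particular, a cut on $p_T$ coincides with a cut on $Q$ only for $y\ll1$.

The reaction $\gamma q\to\mu^+\mu^-q$ has eight diagrams. The quark and muon lines are connected by $\gamma$ or $Z$, and the incident photon is attached either to the muon line (fusion) or to the quark line (Compton). Let $\chi_q,\chi_\mu=+1$ for left and $-1$ for right chirality. The exchange of $\gamma$ and $Z$ with momentum $K$ gives the factor $e^2Q_qQ_\mu\,g(K^2)/K^2$, where
\begin{equation}
\label{g}
g=1+(v_q+\chi_qa_q)(v_\mu+\chi_\mu a_\mu)\lambda,\qquad
\lambda(K^2)=\frac{1}{(2s_Wc_W)^2}\,\frac{K^2}{K^2-M_Z^2+iM_Z\Gamma_Z}.
\end{equation}
Here $Q_f$ is the fermion charge, $v_f=(T_3^f-2Q_fs_W^2)/Q_f$, $a_f=T_3^f/Q_f$, and $s_W$, $c_W$ are the sine and cosine of the weak mixing angle. The width is kept only for $K^2>0$. For an antiquark $Q_q$ and $a_q$ change sign.

Consider a left-handed line with outgoing fermion and antifermion momenta $l_1$, $l_2$, and an outgoing photon of momentum $l_5$. Its current
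\begin{equation}
L^\alpha=\langle1|\Bigl(\hat\epsilon\,\frac{\hat l_1+\hat l_5}{2l_1l_5}\gamma^\alpha-\gamma^\alpha\frac{\hat l_2+\hat l_5}{2l_2l_5}\,\hat\epsilon\Bigr)|2]
\end{equation}
vanishes for $\epsilon=l_5$, so the gauge can be chosen separately for each line. With $\epsilon_+^\mu=\langle1|\gamma^\mu|5]/(\sqrt2\ang{15})$ and $\epsilon_-^\mu=\langle5|\gamma^\mu|2]/(\sqrt2[52])$ one of the two terms vanishes, and
\begin{equation}
\label{currents}
L_+^\alpha=\sqrt2\,\frac{\langle1|\gamma^\alpha\hat K|1\rangle}{\ang{15}\ang{52}},\qquad
L_-^\alpha=\sqrt2\,\frac{[2|\hat K\gamma^\alpha|2]}{[51][52]},\qquad K=l_1+l_2+l_5 .
\end{equation}
Contracting with a second left-handed line, for which $l_3+l_4=-K$, we get
\begin{equation}
\label{eik}
\frac{L_\pm^\alpha\langle3|\gamma_\alpha|4]}{K^2}=-2B_\pm\;\epsilon_\pm\!\cdot\!\Bigl(\frac{l_1}{l_1l_5}-\frac{l_2}{l_2l_5}\Bigr),\qquad
B_+=\frac{\ang{13}^2}{\ang{12}\ang{34}},\quad B_-=\frac{[24]^2}{[12][34]} .
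\end{equation}
The factors $B_\pm$ are symmetric under the exchange of the two lines, so they are common to the fusion and Compton diagrams. This factorization is well known for $e^+e^-\to\mu^+\mu^-\gamma$ \cite{bkj,calkul}.

We now put $(l_1,\dots,l_5)=(p',-p,k_1,k_2,-q_1)$. The sum of the eight diagrams is $2e^3Q_qQ_\mu B_\pm\,\epsilon_\pm\cdot J$, with
\begin{equation}
J=Q_q\,g(W^2)\Bigl(\frac{p'}{p'q_1}-\frac{p}{pq_1}\Bigr)+Q_\mu\,g(-Q^2)\Bigl(\frac{k_1}{k_1q_1}-\frac{k_2}{k_2q_1}\Bigr).
\end{equation}
In the gauge $\epsilon\nu=0$ the vectors $\epsilon_\pm$ are transverse and proportional to $(1,\pm i)$. From \eqref{spinors} we find
\begin{gather}
J_x\pm iJ_y=2\sqrt{\xi\bar\xi}\,\bigl(A_C+A_Fe^{\pm i\phi}\bigr),\qquad
A_C=\frac{Q_q\,g(W^2)\,y}{W\sqrt{\bar y}},\qquad A_F=\frac{Q_\mu\,g(-Q^2)}{Q\sqrt{z\bar z}},\\
B_+=\frac{V}{y\sqrt{\xi\bar\xi}},\qquad B_-=-\frac{U}{y\sqrt{\xi\bar\xi}},\\
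V=\eta\bar\xi e^{i\phi}-2r+z\xi e^{-i\phi},\quad
U=z\bar\xi e^{-i\phi}+2r+\eta\xi e^{i\phi},\quad
\eta=\bar z\bar y,\quad r=\sqrt{z\eta\xi\bar\xi}.
\end{gather}
For the linear polarization $(\cos\psi,\sin\psi)=\frac12e^{-i\psi}(1,i)+\frac12e^{i\psi}(1,-i)$ the amplitude is, up to a phase, $2e^3Q_qQ_\mu\mathcal A/y$, where
\begin{equation}
\label{amp}
\mathcal A=Ve^{-i\psi}\bigl(A_C+A_Fe^{i\phi}\bigr)-Ue^{i\psi}\bigl(A_C+A_Fe^{-i\phi}\bigr).
\end{equation}
Modulo $\pi$, $\psi$ is the angle between the transverse momenta of the surviving proton and of the pair.

Reversing the muon chirality interchanges $k_1$ and $k_2$ in $B_\pm$, that is, $z\leftrightarrow\bar z$ and $\phi\to\phi+\pi$ in $U$ and $V$. Reversing both chiralities is the reflection $\phi\to-\phi$, $\psi\to-\psi$. In each case $g$ is taken from \eqref{g}.

The flux factor and the phase space give $\dd W^2\dd Q^2\dd z\,\dd\phi\,\dd\psi/[256\pi^3\hat s^2(2\pi)^2]$, where $\hat s=2q_1p=N/y$. Averaging over the quark helicity, we obtain
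\begin{equation}
\label{full}
\dd\sigma_{\gamma q}=\frac{\alpha^3Q_q^2}{4N^2}\sum_{\chi_q,\chi_\mu}|\mathcal A|^2\;\dd W^2\,\dd Q^2\,\dd\tau\,\frac{\dd\phi}{2\pi}\frac{\dd\psi}{2\pi}.
\end{equation}

\section{$Z$ boson corrections in the parton model}
\label{s:parton}

To integrate \eqref{full} over $\phi$, note that $|U|=z\bar\xi+\eta\xi+2r\cos\phi$ and $|V|=\eta\bar\xi+z\xi-2r\cos\phi$. Hence
\begin{align}
|U|^2+|V|^2&=(z^2+\eta^2)\Pi+8r^2+4r(z-\eta)\Delta\cos\phi+4r^2\cos2\phi,\\
VU^*&=\xi\bar\xi(z^2+\eta^2-4z\eta)+2r(z-\eta)\bigl(\xi e^{-i\phi}-\bar\xi e^{i\phi}\bigr)+z\eta\bigl(\xi^2e^{-2i\phi}+\bar\xi^2e^{2i\phi}\bigr).
\end{align}
Since $A_F$ is real, for $\chi_q=\chi_\mu$ we get
\begin{align}
\int\frac{\dd\phi}{2\pi}|\mathcal A|^2={}&\bigl(|A_C|^2+A_F^2\bigr)\bigl[(z^2+\eta^2)\Pi+8r^2\bigr]+4r(z-\eta)\Delta\,A_F\re A_C\nonumber\\
&-2\cos2\psi\,\bigl[|A_C|^2\xi\bar\xi(z^2+\eta^2-4z\eta)+4r\xi(z-\eta)A_F\re A_C+z\eta\xi^2A_F^2\bigr].
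\end{align}
For $\chi_q=-\chi_\mu$ one replaces $\tau\to-\tau$ and $A_F\to-A_F$. The dependence on $\tau$ follows from
\[
4(z^2+\eta^2)=Y_+(1+\tau^2)+2Y_-\tau,\qquad 4z\eta=\bar y(1-\tau^2),\qquad 2y(z-\eta)=y^2+Y_-\tau .
\]

The sum over chiralities involves two combinations of couplings. With $g_{1,2}$ denoting \eqref{g} at $\lambda=\lambda_{1,2}$, they are
\begin{align}
\varkappa^+&=\tfrac14\sum\re g_1g_2^*=1+v_qv_\mu\re(\lambda_1+\lambda_2)+(v_q^2+a_q^2)(v_\mu^2+a_\mu^2)\re\lambda_1\lambda_2^*,\\
\varkappa^-&=\tfrac14\sum\chi_q\chi_\mu\re g_1g_2^*=a_qa_\mu\bigl[\re(\lambda_1+\lambda_2)+4v_qv_\mu\re\lambda_1\lambda_2^*\bigr].
\end{align}
We write $\varkappa_F^\pm$ when $\lambda_1=\lambda_2=\lambda(-Q^2)$, $\varkappa_C^\pm$ when $\lambda_1=\lambda_2=\lambda(W^2)$, and $\varkappa_I^\pm$ when $\lambda_1=\lambda(-Q^2)$, $\lambda_2=\lambda(W^2)$. The factor $\varkappa$ of \cite{source} is $\varkappa_F^+$. Collecting the terms, we obtain
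\begin{equation}
\label{angular}
\dd\sigma_{\gamma q}=\frac{\alpha^3Q_q^2}{N^2Q^2}\bigl(H+\tilde H\cos2\psi\bigr)\,\dd W^2\,\dd Q^2\,\dd\tau\,\frac{\dd\psi}{2\pi},
\end{equation}
where
\begin{align}
\label{H}
H&=\frac{\Pi S_F}{1-\tau^2}+8\varkappa_F^+\bar y\xi\bar\xi
+\frac{Q_q^2\xi y^2}{4\bar\xi\bar y}\Bigl[\Pi S_C+8\varkappa_C^+\bar y\xi\bar\xi(1-\tau^2)\Bigr]+2Q_qQ_\mu\xi\Delta S_I,\\
\tilde H&=-\xi^2\Bigl\{2\varkappa_F^+\bar y+\frac{Q_q^2y^2}{2\bar y}\Bigl[S_C-4\varkappa_C^+\bar y(1-\tau^2)\Bigr]+4Q_qQ_\mu S_I\Bigr\},\\
S_{F,C}&=\varkappa^+_{F,C}Y_+(1+\tau^2)+2\varkappa^-_{F,C}Y_-\tau,\qquad
S_I=\varkappa_I^-y^2+\varkappa_I^+Y_-\tau .
\end{align}
For a partially polarized photon $\tilde H$ is multiplied by the degree of polarization.

Integration over $\psi$ and over $|\cos\theta|<c$ gives
\begin{equation}
\label{main1}
\frac{\dd\sigma_{\gamma q}}{\dd W^2\dd Q^2}=\frac{2\alpha^3Q_q^2}{N^2Q^2}\Bigl[\varkappa_F^+h_F+Q_q^2\varkappa_C^+h_C+Q_qQ_\mu\varkappa_I^-h_I\Bigr],
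\end{equation}
\begin{equation}
\label{h}
\begin{gathered}
h_F=Y_+\Pi\Lambda+8c\,\bar y\xi\bar\xi,\qquad h_I=2c\,\xi y^2\Delta,\qquad \Lambda=\ln\frac{1+c}{1-c}-c,\\
h_C=\frac{c\,\xi y^2}{12\,\bar\xi\bar y}\Bigl[(3+c^2)Y_+\Pi+8(3-c^2)\bar y\xi\bar\xi\Bigr].
\end{gathered}
\end{equation}
Without an angular cut the muon mass has to be restored. As shown in the Appendix, for $m\ll W,Q$ this amounts to setting
\begin{equation}
\label{nocut}
c=1,\qquad\Lambda=\ln\frac{W^2}{m^2}-\frac{\Delta^2}{\Pi}.
\end{equation}
With the parton distributions $f_q$ and the cut $p_T>\hat p_T$, Eqs.~\eqref{epa} and \eqref{pt} give
\begin{equation}
\label{pp}
\frac{\dd\sigma_{pp\to p\mu^+\mu^-X}}{\dd W^2}=2\sum_q\int\dd\omega\,n_p(\omega)\int\limits_{Q^2>\hat p_T^2}\!\!\dd Q^2\!\!\int\limits_{x_0<x<1}\!\!\dd x\,f_q(x,Q^2)\,\frac{\dd\sigma_{\gamma q}}{\dd W^2\dd Q^2},
\end{equation}
where $x_0=NQ^2/[4\omega E(Q^2-\hat p_T^2)]$. This cut removes the pole of $h_C$ at $y=1$, which a cut on $Q$ alone would not do.

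Two limits of \eqref{main1} without the angular cut provide checks. At $y\to0$ the functions $h_C$ and $h_I$ vanish, and $h_F\to2[\Pi\ln(W^2/m^2)-\Delta^2+4\xi\bar\xi]$. This is the result of \cite{source}. At finite $y$ the fusion term is smaller than this limit by a factor between $1-y$ and $1-y+y^2/2$. The Compton term at $\lambda=0$ equals
\[
\frac{\alpha}{3\pi W^2}\cdot\frac{2\pi\alpha^2Q_q^4}{\hat s^2}\,\frac{\hat s^2+\hat u^2-2Q^2W^2}{-\hat s\hat u},\qquad \hat u=-\bar y\hat s,
\]
which is the standard cross section of $\gamma q\to\gamma^*q$ times the conversion probability.

The interference term in \eqref{main1} is proportional to $a_qa_\mu$. After the integration over the muon angles the muon line forms a cut triangle with three boson vertices. Furry's theorem removes its purely vector part, but the part with one axial vertex remains. It is the same for quarks and antiquarks and changes sign at $Q=W$.

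Let us bound it. Denote the three terms of \eqref{main1} by $\sigma_F$, $\sigma_C$ and $\sigma_I$. The Cauchy--Schwarz inequality gives $(\varkappa_I^-)^2\le\varkappa_F^+\varkappa_C^+$. Using $\sigma_F+\sigma_C\ge2\sqrt{\sigma_F\sigma_C}$ and dropping the last, positive, terms of $h_F$ and $h_C$, we find
\[
\frac{|\sigma_I|}{\sigma_F+\sigma_C}\le\frac{|h_I|}{2\sqrt{h_Fh_C}}\le\frac{y\sqrt{\bar y}}{Y_+}\cdot\frac{|\Delta|\sqrt{\xi\bar\xi}}{\Pi}\cdot\sqrt{\frac{12c}{(3+c^2)\Lambda}} .
\]
Since $Y_+=y^2+2\bar y$ and $\Pi=\Delta^2+2\xi\bar\xi$, each of the first two factors is at most $1/\sqrt8$. Therefore
\begin{equation}
\label{bound}
\frac{|\sigma_I|}{\sigma_F+\sigma_C}\le\frac14\sqrt{\frac{3c}{(3+c^2)\Lambda}} .
\end{equation}
In the case \eqref{nocut} we may replace $\Lambda$ by its lower bound $\ln(W^2/m^2)-1$. The right-hand side is then independent of $Q$, $y$ and the quark flavour, so the bound holds for \eqref{pp} with any non-negative parton distributions. It is below 6\% for $W\ge150$~GeV without the angular cut, and equals 13\% for $c=0.95$. This is an analytical counterpart of the numerical observation made in \cite{hl}.

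\section{$Z$ boson corrections to all orders in QCD}
\label{s:qcd}

We now abandon the parton model. The Compton amplitude then contains a matrix element of two hadronic currents. It includes gluon corrections and the hadronic structure of the photon, and it is not determined by deep inelastic scattering. We shall make no assumption about it.

Define the neutral current structure functions by the cross section of unpolarized $\mu^\mp p$ scattering through $\gamma$ and $Z$ exchange, as in \cite{hera}:
\begin{equation}
\label{dis}
\frac{\dd\sigma_{\mu^\mp p}}{\dd x\,\dd Q^2}=\frac{2\pi\alpha^2}{xQ^4}\,\Sigma_\pm,\qquad \Sigma_\pm=Y_+F_2-y^2F_L\pm Y_-xF_3 .
\end{equation}
Write the unpolarized cross section of $\gamma p\to\mu^+\mu^-X$, summed over the hadronic states $X$, as
\begin{equation}
\label{F}
\frac{\dd\sigma_{\gamma p}}{\dd x\,\dd Q^2\,\dd W^2\,\dd\Omega}=\frac{\alpha^3\Pi}{\pi xN^2Q^2}\,\frac{\mathcal F(\mathbf n)}{\sin^2\theta}.
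\end{equation}
In the Appendix we prove that at order $\alpha^3$, for massless muons and to all orders in the strong interaction:
\begin{enumerate}
\item[(1)] \emph{$\mathcal F$ is a polynomial of degree at most four in the components of $\mathbf n$;}
\item[(2)] \emph{its values at $\theta=0$ and $\theta=\pi$ are $\Sigma_+$ and $\Sigma_-$ respectively.}
\end{enumerate}

Statement (2) is the familiar collinear factorization \cite{bfk}, which also underlies the lepton distributions in the proton \cite{leptonpdf}. By itself it refers to a muon lost in the beam pipe. Statement (1) turns it into an exact relation for muons emitted at large angles, because a polynomial is determined by its values on any part of the sphere.

The average of $\mathcal F$ over $\phi$ is a polynomial of degree at most four in $\tau$. Dividing it by $1-\tau^2$, we get
\begin{equation}
\label{five}
\frac{\dd\sigma_{\gamma p}}{\dd x\,\dd Q^2\,\dd W^2\,\dd\tau}=\frac{\alpha^3\Pi}{xN^2Q^2}\Bigl[\frac{\Sigma_+}{1-\tau}+\frac{\Sigma_-}{1+\tau}+b_0+b_1\tau+b_2\tau^2\Bigr].
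\end{equation}
The Compton amplitude enters only the three coefficients $b_i$, which do not depend on $\tau$. The parton model result \eqref{H} has this form, with
\begin{equation}
\label{lo}
F_2=x\sum_qQ_q^2\varkappa_F^+f_q,\qquad F_3=\sum_qQ_q^2\varkappa_F^-f_q,\qquad F_L=0 .
\end{equation}

For any $0<c<1$ define the moments
\begin{equation}
\sigma_j=\int_{-c}^{c}\dd\tau\,P_j(\tau/c)\,\frac{\dd\sigma_{\gamma p}}{\dd x\,\dd Q^2\,\dd W^2\,\dd\tau},
\end{equation}
where $P_j$ are the Legendre polynomials. For $j\ge3$ the terms with $b_i$ vanish by orthogonality. The remaining integrals are given by Neumann's formula
\[
\int_{-c}^c\frac{P_j(\tau/c)}{1\mp\tau}\,\dd\tau=2(\pm1)^j\mathcal Q_j(1/c),
\]
where $\mathcal Q_j$ are the Legendre functions of the second kind. We arrive at
\begin{equation}
\label{moments}
\boxed{\;\sigma_j=\frac{4\alpha^3\,(W^4+Q^4)}{xQ^2(W^2+Q^2)^4}\,\mathcal Q_j(1/c)\times
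\begin{cases}Y_+F_2-y^2F_L,& j=4,6,\dots,\\[2pt] Y_-\,xF_3,& j=3,5,\dots\end{cases}}
\end{equation}
The moments for $pp$ collisions follow from \eqref{epa}. Linear polarization of the photon changes only the $b_i$ (see the Appendix), so \eqref{moments} does not require full azimuthal coverage for the surviving proton.

Let $F_{2,L}^\gamma$ be the structure functions for pure photon exchange. The weak interaction multiplies every even moment in \eqref{moments} by
\begin{equation}
\label{K}
\mathcal K=\frac{Y_+F_2-y^2F_L}{Y_+F_2^\gamma-y^2F_L^\gamma}.
\end{equation}
This is the all-order generalization of the factor $\varkappa$. According to \eqref{lo}, in the parton model it reduces to the average of $\varkappa$ with the weights $Q_q^2f_q$. It holds for every $W$, including the $Z$ peak.

The odd moments in \eqref{moments} vanish for pure photon exchange, so they are entirely a weak effect. This is not true of the ordinary charge asymmetry, which contains the electromagnetic part of the term $\varkappa_I^+Y_-\tau$ in \eqref{H}. The ratio
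\begin{equation}
\label{asym}
A=\frac{\mathcal Q_4(1/c)}{\mathcal Q_3(1/c)}\,\frac{\sigma_3}{\sigma_4}=\frac{\Sigma_+-\Sigma_-}{\Sigma_++\Sigma_-}
\end{equation}
equals the asymmetry between $\mu^-p$ and $\mu^+p$ scattering at the same $x$, $Q^2$ and $y$. The photon flux cancels in it. It is of first order in $\lambda$ and is not suppressed by the small coupling $v_\mu$, unlike the first-order term of $\varkappa$.

Real cuts on the muon momenta and rapidities depend on $\phi$, see \eqref{pt}. At a given momentum of the pair they are described by an acceptance $0\le\varepsilon(\mathbf n)\le1$, which we assume to be nonzero on a set of positive area. Let $\mathcal Y_a$, $a=1,\dots,25$, be the real spherical harmonics of rank $l\le4$, and let $\mathbf n_\pm$ be the directions $\theta=0,\pi$. Define
\begin{equation}
G_{ab}=\int\dd\Omega\,\varepsilon\,\mathcal Y_a\mathcal Y_b,\qquad
w_\pm(\mathbf n)=\sin^2\theta\sum_{a,b}\mathcal Y_a(\mathbf n_\pm)\,(G^{-1})_{ab}\,\mathcal Y_b(\mathbf n).
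\end{equation}
The matrix $G$ is positive definite, because a nonzero combination of harmonics cannot vanish on a set of positive area. By statement (1), $\mathcal F=\sum_a\mathcal F_a\mathcal Y_a$, and so $\int\dd\Omega\,\varepsilon w_\pm\mathcal F/\sin^2\theta=\sum_a\mathcal F_a\mathcal Y_a(\mathbf n_\pm)=\mathcal F(\mathbf n_\pm)$. Statement (2) now gives
\begin{equation}
\label{general}
\boxed{\;\int\dd\Omega\,\varepsilon\,w_\pm\,\frac{\dd\sigma_{\gamma p}}{\dd x\,\dd Q^2\,\dd W^2\,\dd\Omega}=\frac{\alpha^3\,(W^4+Q^4)}{\pi xQ^2(W^2+Q^2)^4}\,\Sigma_\pm\;}
\end{equation}
The left-hand side is a weighted sum over the accepted events. The weights depend only on the acceptance.

The same weights remove any background in which the pair comes from the two-body decay of one vector boson, such as a diffractive Drell--Yan pair or a Drell--Yan pair overlaid with a pile-up proton. For such a background $\mathcal F$ is $\sin^2\theta$ times a quadratic polynomial, which vanishes at $\mathbf n_\pm$.

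\section{Numerical results}
\label{s:num}

The numbers in this section are obtained by direct substitution into the formulas for a single quark. We have not carried out the convolution \eqref{pp}. We take $s_W^2=0.231$, $M_Z=91.19$~GeV, $\Gamma_Z=2.495$~GeV, and the point $Q=100$~GeV, $y=1/2$, which corresponds to $p_T\approx71$~GeV. At this point $\varkappa=1.11$ for the $u$ quark and $1.55$ for the $d$ quark.

\begin{table}[h]
\centering
\begin{tabular}{ccc|c|rrr|r}
$W$ & angular cut & quark & Ref.~\cite{source} & $\sigma_F$ & $\sigma_C$ & $\sigma_I$ & $R$\\ \hline
$M_Z$ & none & $u$ & 17.4 & 10.6 & 43.2 & $0.005$ & 5.6\\
      &      & $d$ & 24.3 & 14.8 & 55.5 & $-0.005$ & 7.4\\
      & $c=0.95$ & $u$ & --- & 2.95 & 41.3 & $0.005$ & 16.1\\
      &      & $d$ & --- & 4.12 & 53.2 & $-0.005$ & 21.4\\ \hline
150 GeV & none & $u$ & 20.1 & 12.3 & 0.070 & $-0.045$ & 1.11\\
      &      & $d$ & 28.1 & 17.2 & 0.050 & $0.048$ & 1.56\\
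      & $c=0.95$ & $u$ & --- & 3.07 & 0.067 & $-0.043$ & 1.11\\
      &      & $d$ & --- & 4.28 & 0.048 & $0.046$ & 1.58
\end{tabular}
\caption{The formula of \cite{source} and the three terms of \eqref{main1}, in units of $2\alpha^3Q_q^2/(N^2Q^2)$. $R$ is the ratio of \eqref{main1} to its value without the $Z$ boson.}
\label{t}
\end{table}

The results are collected in Table~\ref{t}. At $W=150$~GeV the relative weak correction $R$ is close to $\varkappa$, which supports the estimate of \cite{source} for heavy pairs. The cross section itself, however, is about 40\% below its small-$y$ approximation. At $W=M_Z$ the Compton diagrams dominate, and $R$ exceeds $\varkappa$ several times, or by an order of magnitude with the angular cut.

For the moments, $\mathcal K=\varkappa$ at both masses. The asymmetry \eqref{asym} is $0.32$ for the $u$ quark and $0.47$ for the $d$ quark, with opposite signs for antiquarks. For $c=0.95$ we have $\mathcal Q_3=0.346$ and $\mathcal Q_4=0.224$. The mean value of $P_4(\tau/c)$ per event for the $u$ quark is $0.12$ at $W=150$~GeV and $0.007$ at $W=M_Z$. Thus the resonance does not bias the moment, but it increases the number of events needed to measure it.

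\section{Conclusions}
\label{s:concl}

Equations \eqref{angular} and \eqref{main1} give the complete tree-level cross section of photon-induced semi-exclusive muon pair production at large $p_T$ in elementary functions. The formula of \cite{source} is their $y\to0$ limit. The interference of the fusion and Compton diagrams survives the angular integration because of the axial couplings, and it obeys the bound \eqref{bound}.

For the moments \eqref{moments} and \eqref{general} the parton model is not needed. They are fixed by the measured neutral current structure functions to all orders in the strong interaction, and their weak correction is given by \eqref{K} and \eqref{asym}. These relations assume a sum over all hadronic states $X$. They do not include electroweak loops, photon radiation or rescattering of the protons.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

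We first prove statement (1). At order $e^3$ the muon line is connected to the hadrons by exactly one boson, and the incident photon is absorbed either by the hadrons or by the muon line. For left-handed muons and the photon polarization $\epsilon_h$, $h=\pm1$, the amplitude is therefore
\begin{equation}
\label{A1}
M_h=\langle k_1|\gamma^\alpha|k_2]\,T^h_\alpha+eQ_\mu L_h^\alpha\,I_\alpha .
\end{equation}
Here $L_h$ is the current \eqref{currents} with $(l_1,l_2,l_5)=(k_1,k_2,-q_1)$ and $K=q_2$. The vectors $T^h$ and $I$ are the exact matrix elements of two hadronic currents and of one hadronic current between the proton and $X$, multiplied by the boson propagators and couplings. The only property we need is that they do not depend on $\mathbf n$.

Put $\zeta=(\sqrt z,\sqrt{\bar z}\,e^{i\phi})$. According to \eqref{spinors}, both $|k_1\rangle$ and $e^{i\phi}|k_2]$ are linear in $\zeta$, with coefficients independent of $\mathbf n$. The denominators in \eqref{currents} equal $N\sqrt{z\bar z}=\frac12N\sin\theta$ up to a sign. The numerator of $L_+$ is quadratic in $|k_1\rangle$, that of $L_-$ is quadratic in $|k_2]$, and the first term of \eqref{A1} is linear in each. Hence
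\begin{equation}
\label{A2}
M_h=e^{-i\phi}\Bigl[C_h(\zeta)+\frac{e^{ih\phi}}{\sin\theta}\,D_h(\zeta)\Bigr],
\end{equation}
where $C_h$ and $D_h$ are homogeneous quadratic polynomials in $\zeta$, which come from the first and the second term of \eqref{A1} respectively. It follows that
\begin{equation}
\label{A3}
\sin^2\theta\,|M_h|^2=\bigl|(n_x-ihn_y)\,C_h(\zeta)+D_h(\zeta)\bigr|^2 .
\end{equation}
The products $\zeta_i\zeta_j^*$ equal $(1\pm n_z)/2$ or $(n_x\pm in_y)/2$. Thus $|C_h|^2$, $C_hD_h^*$ and $|D_h|^2$ are polynomials in $\mathbf n$ of degree at most two, and \eqref{A3} has degree at most four. For right-handed muons $k_1$ and $k_2$ are interchanged in the currents, which means $\mathbf n\to-\mathbf n$. The sums over polarizations and over $X$ do not raise the degree, and the phase space is uniform in $\mathbf n$. This proves (1).

A linearly polarized photon adds terms proportional to $M_+M_-^*$ and its conjugate. By \eqref{A2},
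\begin{equation}
M_+M_-^*=C_+C_-^*+\frac{e^{i\phi}}{\sin\theta}\bigl(C_+D_-^*+D_+C_-^*\bigr)+\frac{e^{2i\phi}}{\sin^2\theta}D_+D_-^* .
\end{equation}
In a quadratic polynomial in $\mathbf n$, the coefficient of $e^{-i\phi}$ is $\sin\theta$ times a linear function of $\tau$, and the coefficient of $e^{-2i\phi}$ is a multiple of $\sin^2\theta$. The average of $M_+M_-^*$ over $\phi$ is therefore a quadratic polynomial in $\tau$, and it changes only the $b_i$ in \eqref{five}.

We turn to statement (2). At $\theta=0$ the term with $C_h$ disappears from \eqref{A3}, and $k_1=\nu$, $k_2=\bar\xi q_1$. Since $q_2=\nu-\xi q_1$, the numerators in \eqref{currents} become, up to phases,
\begin{equation}
\langle k_1|\gamma^\alpha\hat q_2|k_1\rangle\to\xi\sqrt N\,\langle\nu|\gamma^\alpha|q_1],\qquad
[k_2|\hat q_2\gamma^\alpha|k_2]\to\bar\xi\sqrt N\,\langle\nu|\gamma^\alpha|q_1].
\end{equation}
The quantity $M_0=\sqrt\xi\,\langle\nu|\gamma^\alpha|q_1]\,I_\alpha$ is the amplitude of the reaction $\mu^-(\xi q_1)\,p\to\mu^-(\nu)X$. This reaction has the same $x$ and $Q^2$, and its inelasticity is $-p_2q_2/(\xi p_2q_1)=y$. Using $\xi N=Q^2$, we get
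\begin{equation}
\label{A6}
\sin^2\theta\sum_h|M_h|^2\Big|_{\theta=0}=\frac{8e^2\Pi}{Q^2}\,|M_0|^2 .
\end{equation}
At $\theta=\pi$ we have $k_1=\bar\xi q_1$ and $k_2=\nu$. The factors $\xi$ and $\bar\xi$ are interchanged, and the current $\langle q_1|\gamma^\alpha|\nu]$ of $\mu^+$ scattering appears. Interchanging $k_1$ and $k_2$ gives the same two results for right-handed muons. The average over the photon helicity and the average over the helicity of the incident muon both give the factor $1/2$. Hence \eqref{A6} also relates the spin-averaged squares $\overline{|M|^2}$ and $\overline{|M_0|^2}$.

Including in these squares the sum over $X$ with the factor $(2\pi)^4\delta(p_2-q_2-p_X)$, we can write
\begin{equation}
\dd\sigma_{\gamma p}=\frac{\overline{|M|^2}}{4q_1p_2}\,\frac{\dd^4q_2}{(2\pi)^4}\,\frac{\dd\Omega}{32\pi^2},\qquad
\dd\sigma_{\mu p}=\frac{\overline{|M_0|^2}}{4\xi q_1p_2}\,\frac{\dd^4q_2}{(2\pi)^4}\,2\pi\,\delta\bigl(\xi(W^2+Q^2)-Q^2\bigr).
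\end{equation}
In both formulas we parametrize $q_2$ by $x$, $Q^2$, $W^2$ and an azimuth, so the Jacobians coincide. In the second formula $\xi$ is fixed, and the integral of the delta function over $W^2$ gives $1/\xi$. Consequently
\begin{equation}
\sin^2\theta\,\frac{\dd\sigma_{\gamma p}}{\dd x\,\dd Q^2\,\dd W^2\,\dd\Omega}\bigg|_{\theta=0,\pi}
=\frac{8e^2\Pi}{Q^2}\,\frac{\xi^2}{64\pi^3}\,\frac{\dd\sigma_{\mu^\mp p}}{\dd x\,\dd Q^2}
=\frac{\alpha^3\Pi}{\pi xN^2Q^2}\,\Sigma_\pm ,
\end{equation}
which proves (2).

It remains to derive \eqref{nocut}. Choose $\delta$ such that $m^2\ll\delta W^2\ll W^2,Q^2$. In the region $\delta<z<1-\delta$ the massless formula \eqref{h} applies, with $c\to1$ and $\Lambda=\ln(1/\delta)-1$. In the two remaining cones one muon has a small transverse momentum $k_\perp$ relative to the photon, $k_\perp^2<\delta W^2$. The Compton and interference terms are integrable there, and their contributions vanish as $\delta\to0$. The fusion term factorizes into the cross section of $\mu^\mp q$ scattering and the splitting probability \cite{bfk,dkk}
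\begin{equation}
\dd P=\frac{\alpha}{2\pi}\,\frac{\Pi k_\perp^2+m^2}{(k_\perp^2+m^2)^2}\,\dd k_\perp^2\,\dd\xi,\qquad |\dd\xi|=\frac{Q^2}{N^2}\,\dd W^2 .
\end{equation}
The integral over $k_\perp^2$ equals $\frac{\alpha}{2\pi}\bigl[\Pi\ln(\delta W^2/m^2)+2\xi\bar\xi\bigr]\dd\xi$. The sum of $\dd\sigma/\dd Q^2$ for $\mu^-q$ and $\mu^+q$ scattering is $4\pi\alpha^2Q_q^2\varkappa_F^+Y_+/Q^4$. The cones thus add $\Pi\ln(\delta W^2/m^2)+2\xi\bar\xi$ to $\Pi\Lambda$. The parameter $\delta$ cancels, and since $\Pi-2\xi\bar\xi=\Delta^2$ we obtain \eqref{nocut}.

\end{document}
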